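\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}

\title[An exact criterion for deterministic responses]{An Exact Criterion for Deterministic\\ Principal-Ideal Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}
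\begin{document}

\begin{abstract}
Zhao described the ideals generated by the fixed shifts $X+B$ of a random compact operator, assuming that all of them are deterministic. We characterize this assumption for an arbitrary law. The least ideal is generated by the median singular values of the difference of two copies, and determinacy is decided by a series of concentration functions at the corners of that profile. Determinacy on a nonmeager set of shifts already forces singular-value bounds that are uniform over all shifts. For Gaussian operators of any dimension the series contains no shift, and the alternative to determinacy is generic incomparability. We also prove Zhao's formula for alternating quadratic evaluations without either curvature bound: a Poincar\'e inequality and conditional anti-concentration at one scale suffice. For independent rows, determinacy itself needs no assumption on their laws, apart from a finite-rank exception.
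\end{abstract}
\maketitle

\section{Introduction}
For a compact operator $T$, let $\I(T)$ be the algebraic two-sided ideal it generates. A null sequence is identified with its diagonal operator. Following Zhao \cite{Z}, a random compact operator $X$ has a \emph{complete deterministic response} if $\I(X+B)$ is almost surely constant for every fixed compact $B$. By \cite[Theorem~A]{Z}, there are then a principal ideal $J$ and a compact $C$ with
\begin{equation}\label{affine}
 \I(X+B)=J+\I(B-C),\qquad \I(X-X')=J\qquad\text{almost surely},
\end{equation}
where $X'$ is an independent copy. Whether a given $X$ has this property is decided in \cite{Z} for finite-parameter models and for linear and quadratic functions of uniformly curved arrays. We decide it for every law.

Let $m_n$ be the least median of $s_n(X-X')$. When $m$ is positive, define its \emph{corners} by
\begin{equation}\label{corners}
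 n_1=1,\qquad n_{k+1}=\min\{n\ge2n_k:m_n\le m_{n_k}/2\},\qquad b_k=m_{n_k}.
\end{equation}
Leaving aside an elementary finite-rank case, Theorem~\ref{thmA} shows that the response is complete and deterministic exactly when $X-X'\in\I(m)$ almost surely and there are Borel sets $F$, of probability arbitrarily close to one, such that
\begin{equation}\label{series}
 \sum_k\sup_B\Pbb\bigl\{X\in F,\ s_{\lfloor n_{k+1}/M\rfloor+1}(X+B)\le b_k/M\bigr\}<\infty
 \quad\text{for some }M.
\end{equation}
In that case $J=\I(m)$. The theorem also weakens the hypothesis of \cite[Theorem~A]{Z} from all shifts to a nonmeager set of shifts. It strengthens the conclusion to a two-sided spectral comparison whose constants are tight uniformly in $B$.

For a centered Gaussian operator, Theorem~\ref{thmB} removes both $F$ and $B$ from \eqref{series}. If the criterion fails, two independent responses are almost surely incomparable at a residual set of shifts. This extends the dichotomy of \cite[Theorem~B]{Z} from finite operator spaces to all Gaussian measures. The spectral summability condition of that theorem remains sufficient, but is no longer necessary.

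For the alternating evaluation $W$ of an array $Z$, the formula
\begin{equation}\label{model}
 \I(W+B)=\I(e)+\I(B-\mathfrak C_\Gamma)\qquad\text{almost surely}
\end{equation}
is proved in \cite[Theorem~C]{Z} when all finite marginals have densities $ce^{-V}$ with $\alpha I\le\nabla^2V\le\beta I$. The notation is recalled in Section~\ref{ext}. Theorem~\ref{thmC} replaces the lower bound by a Poincar\'e inequality, and the upper bound by anti-concentration of each row given the others. Neither a density nor convexity is required. Independent isotropic log-concave rows are covered, whereas \eqref{model} can fail for a jointly isotropic log-concave array. For arbitrary independent rows, Theorem~\ref{thmD} gives determinacy with no moment assumption.

The set $F$ cannot be removed from \eqref{series} in general (Example~\ref{trunc}). We do not decide whether it can be removed for every log-concave law. The hypotheses of Theorem~\ref{thmC} are only shown to be sufficient.

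\smallskip\noindent\textbf{Related work.}
The closest work is \cite{Z}. Our gluing and category arguments develop its finite-dimensional constructions \cite[Lemma~3.7, Proposition~3.8]{Z}, and Section~\ref{ext} keeps its compensator and odd--even splitting. Proposition~\ref{decomp} is analogous to the Rogers--Taylor decomposition of a measure \cite{RT}. The combination of isoperimetry and the Cameron--Martin formula in Lemma~\ref{typical} is that of Kuelbs and Li \cite{KL}.

Lemmas~\ref{barrier} and~\ref{moments} are auxiliary estimates of Chevet type \cite{Ch}. Matrix concentration was derived from Poincar\'e inequalities in \cite{ABY,HT}, with a dimensional factor that we must avoid. Our test function borrows the soft spectral edge of \cite{BSS,SV}. Lemma~\ref{lower} is in the spirit of self-bounding functions \cite{BLM}; see \cite{FP} for singular values under one-scale anti-concentration with independent entries. The Kannan--Lov\'asz--Simonovits theorem \cite{BKL} is used only in the statements about log-concave arrays.

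As in \cite{Z}, the exceptional event is allowed to vary with the shift.

\section{The criterion for an arbitrary law}
We work in the space $\K$ of compact operators on a real separable Hilbert space, with the operator norm. The finite-rank ideal is $\F$, and $\|\cdot\|_2$ is the norm of the Hilbert--Schmidt class $\mathcal S_2$. Recall \cite[Lemma~2.1]{Z} that
\begin{equation}\label{dilation}
 \I(S)\subseteq\I(T)\iff s_n(S)\le Ms_{\lceil n/M\rceil}(T)
 \text{ for all $n$ and some integer }M.
\end{equation}
If $S$ has infinite rank, it is equivalent that $s_{Mn}(S)\le Ms_n(T)$ for some $M$ and all large $n$. For real $\nu,t\ge0$ put $\N(\nu,t)=\{T:s_{\lfloor\nu\rfloor+1}(T)\le t\}$. These closed symmetric sets satisfy
\begin{equation}\label{add}
 \N(\nu,t)+\N(\nu',t')\subseteq\N(\nu+\nu',t+t').
\end{equation}

Let $X$ be a Borel random element of $\K$ with law $\mu$. If $X-X'\in\F$ almost surely, then $X+C\in\F$ almost surely for some $C$, and $\I(X+B)=\F+\I(B-C)$ whenever $X+B\ne0$. The response is then complete and deterministic exactly when $\mu$ is a point mass or has no atoms. \emph{In Sections 2 and 3 we assume that $X-X'$ has infinite rank with positive probability.}

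We use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $X+C\in J\subseteq\I(X+B)$, then $\I(X+B)=J+\I(B-C)$, by subtraction.
\item If $\I(X-X')\subseteq\I(S)$ almost surely, then $\I(m)\subseteq\I(S)$, and likewise for the reverse inclusions. Indeed, one $M$ works in \eqref{dilation} with probability greater than $1/2$.
\item If $\I(X+B)+\F=\I(X'+B)+\F$ almost surely, then $\I(X+B)$ is deterministic. By Fubini the common ideal is deterministic. It contains $X-X'$, so $X+B$ has infinite rank almost surely and $\F$ may be dropped.
\end{enumerate}

\subsection{Corners, covers and gluing}
In this subsection $m$ is positive and $J=\I(m)$. Positivity is automatic when $X-X'\in\I(m)$ almost surely. With the corners \eqref{corners}, put
\[
 \D_k(M)=\N(n_{k+1}/M,\,b_k/M),\qquad \mathcal J_L=\bigcap_k\N(Ln_k,Lb_k).
\]
Then $\D_k(2M)\pm\D_k(2M)\subseteq\D_k(M)$ and $J\subseteq\bigcup_L\mathcal J_L$. Call a Borel set $F\subseteq\K$ \emph{summable} if
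\[
 \sum_k\sup_{B\in\K}\mu\bigl(F\cap(B+\D_k(M))\bigr)<\infty\quad\text{for some integer }M.
\]
This is \eqref{series}. Finite unions of summable sets are summable.

\begin{lemma}[Corner test]\label{corner}
If $T\notin\D_k(M)$, then $m_n\le Ms_{\lceil n/M\rceil}(T)$ for $n_k\le n<n_{k+1}$. Moreover, $J\not\subseteq\I(T)$ if and only if, for every $M$, the operator $T$ lies in infinitely many $\D_k(M)$.
\end{lemma}
\begin{proof}
The first assertion follows from $m_n\le b_k$ and $\lceil n/M\rceil\le\lfloor n_{k+1}/M\rfloor+1$. It gives $J\subseteq\I(T)$ when $T$ lies in only finitely many $\D_k(M)$.

Conversely, let $n=n_{k+1}-1$. Either $n<2n_k$ or $m_n>b_k/2$, so $b_k\le2m_{\lceil n/2\rceil}$. If $J\subseteq\I(T)$, then $b_k\le Ls_{\lceil n/L\rceil}(T)$ with $L$ independent of $k$. Hence $T\notin\D_k(2L)$ for large $k$.
\end{proof}

\begin{lemma}[Greedy covering]\label{greedy}
Suppose a Borel set $F$ has no summable subset of positive measure. For every $M$ there are $B_k$ such that almost every point of $F$ lies in infinitely many $B_k+\D_k(M)$.
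\end{lemma}
\begin{proof}
Start at any index $k_0$ with $U_{k_0}=F$. Choose $B_k$ so that $\mu(U_k\cap(B_k+\D_k(M)))$ is at least half its supremum over all translates. Remove this intersection to obtain $U_{k+1}$. For $U=\bigcap_kU_k$,
\[
 \sum_{k\ge k_0}\sup_B\mu\bigl(U\cap(B+\D_k(M))\bigr)\le2\sum_{k\ge k_0}\mu(U_k\setminus U_{k+1})\le2.
\]
Thus $U$ is summable, and hence null. In round $j$, stop when the uncovered measure is below $2^{-j}$, and restart with $F$ at the next index. Borel--Cantelli completes the proof.
\end{proof}

\begin{lemma}[Gluing]\label{glue}
Given integers $L,M$, there is an integer $g$ with the following property. For any $y_k\in\mathcal J_L$ and any residue class $S$ modulo $g$, some compact $w$ satisfies $y_k-w\in\D_k(M)$ for all large $k\in S$.
\end{lemma}
\begin{proof}
Choose $h$ with $2^h\ge2LM$ and put $g=2h+1$. For $k>h$, let $w_k$ consist of the terms in a singular expansion of $y_k$ whose index exceeds $n_{k+1}/(2M)$ and whose value exceeds $b_k/(2M)$. Then $y_k-w_k\in\D_k(2M)$. Since $Lb_{k+h}\le b_k/(2M)$ and $Ln_{k-h}\le n_k/(2M)$,
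\[
 \rank w_k\le Ln_{k+h},\qquad\|w_k\|\le Lb_{k-h}.
\]
So $w=\sum_{k\in S,\,k>h}w_k$ converges in norm. The terms preceding $w_k$ have total rank at most $2Ln_{k-h-1}\le n_k/(2M)$. Those following it have total norm at most $2Lb_{k+h+1}\le b_k/(2M)$. Hence $w-w_k\in\D_k(2M)$.
\end{proof}

\begin{lemma}[Passing to generic shifts]\label{baire}
Let $E$ be a finite measure space, and let $O_1,O_2,\ldots\subseteq E\times\K$ be measurable with open sections in $\K$. Suppose that, for each $B$ in some coset of $\F$, almost every $z\in E$ satisfies $(z,B)\in\bigcap_jO_j$. Then the same holds for a residual set of $B$.
\end{lemma}
\begin{proof}
By Fatou's lemma, the measure of $\{z:(z,B)\in O_j\}$ is lower semicontinuous in $B$. It is therefore full on a $G_\delta$ set, and cosets of $\F$ are dense.
\end{proof}

\begin{proposition}[The saturated part of a law]\label{decomp}
Suppose $X+C\in J$ almost surely. Let $\Sigma$ be an increasing countable union of summable sets, of the largest possible measure. For every $B$, almost every $x\in\Sigma$ satisfies $J\subseteq\I(x+B)$. For a residual set of $B$, almost every $x\notin\Sigma$ satisfies $J\not\subseteq\I(x+B)$. In particular
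\[
 \min_{B\in\K}\Pbb\{\I(X+B)=J+\I(B-C)\}=\sup\{\mu(F):F\text{ summable}\}.
\]
\end{proposition}
\begin{proof}
The first assertion follows from Borel--Cantelli and Lemma~\ref{corner}. For the second, translate so that $C=0$, and fix integers $L,M$. The set $F=\mathcal J_L\setminus\Sigma$ has no summable subset of positive measure. Apply Lemma~\ref{greedy} with $8M$, and choose $y_k\in F\cap(B_k+\D_k(8M))$, or $y_k=0$ if this set is empty. Almost every $x\in F$ satisfies $x-y_k\in\D_k(4M)$ infinitely often.

Take $g$ from Lemma~\ref{glue} for $L,4M$. For a residue class $S$, let $F_S$ be the set of $x\in F$ for which this happens for infinitely many $k\in S$. The glued operator $w$ satisfies $x-w\in\D_k(2M)$ infinitely often for $x\in F_S$. Thus every $B\in-w+\F$ and $x\in F_S$ satisfy
\[
 s_{\lfloor n_{k+1}/M\rfloor+1}(x+B)<b_k/M\quad\text{for infinitely many }k.
\]
By Lemma~\ref{baire}, this holds almost everywhere on $F_S$ for a residual set of $B$. Intersect over $L,M,S$ and apply Lemma~\ref{corner}. The last formula follows from (F1).
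\end{proof}

\subsection{The characterization}
\begin{maintheorem}[Exact criterion and uniform response]\label{thmA}
Let $X$ be a Borel random compact operator such that $X-X'$ is not almost surely of finite rank. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The response of $X$ is complete and deterministic.
\item $\I(X+B)$ is almost surely deterministic for each $B$ in a nonmeager subset of $\K$.
\item $X-X'\in\I(m)$ almost surely, and there are summable sets of probability arbitrarily close to one.
\item There is a compact $C$ such that, with $\beta_n(B)=\max\{m_n,s_n(B-C)\}$,
\[
 \lim_{M\to\infty}\ \inf_{B\in\K}\Pbb\bigl\{M^{-1}\beta_{Mn}(B)\le s_n(X+B)\le M\beta_{\lceil n/M\rceil}(B)\text{ for all }n\bigr\}=1.
\]
\end{enumerate}
Under these conditions \eqref{affine} holds with $J=\I(m)$.
\end{maintheorem}
\begin{proof}
Clearly (i) implies (ii). If the response at $B_0$ is not deterministic, (F3) shows that
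\[
 E=\{(x,y):x+B_0\notin\I(y+B_0)+\F\}
\]
has positive product measure. This set is unchanged when a finite-rank operator is added to $B_0$. Apply Lemma~\ref{baire}, with $O_j$ the condition that $s_n(x+B)>js_{\lceil n/j\rceil}(y+B)$ for some $n$. For a residual set of $B$ we get $\I(x+B)\not\subseteq\I(y+B)$ almost everywhere on $E$. So (ii) fails.

Under (i), formula \eqref{affine} and (F2) give $J=\I(m)$. They also give $X+C\in J\subseteq\I(X+B)$ almost surely for every $B$. Proposition~\ref{decomp} forces $\mu(\Sigma)=1$, which proves (iii).

Assume (iii). By Fubini, $X+C\in\I(m)$ almost surely for some $C$. Given $\varepsilon>0$, take a summable set of probability above $1-\varepsilon$, with parameter $M$. Choose $k_0$ so that its series from $k_0$ on has sum below $\varepsilon$. By Lemma~\ref{corner}, for each $B$ we have $m_n\le Ms_{\lceil n/M\rceil}(X+B)$ for all $n\ge n_{k_0}$, with probability at least $1-2\varepsilon$. Consequently some $L\ge Mn_{k_0}$, independent of $B$, satisfies
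\[
 m_{Ln}\le Ls_n(X+B),\qquad s_n(X+C)\le Lm_{\lceil n/L\rceil}\qquad(n\ge1)
\]
with probability at least $1-3\varepsilon$. On this event
\begin{gather*}
 s_{(L^2+1)n}(B-C)\le s_n(X+B)+s_{L^2n}(X+C)\le(L^2+1)s_n(X+B),\\
 s_n(X+B)\le s_{\lceil n/2\rceil}(X+C)+s_{\lceil n/2\rceil}(B-C)\le(L+1)\beta_{\lceil n/(2L)\rceil}(B).
\end{gather*}
This proves (iv).

Finally, (iv) at $B=C$ gives $X+C\in\I(m)$ almost surely, so $m$ is positive. For general $B$ it then gives $\I(X+B)=\I(\beta(B))=\I(m)+\I(B-C)$ almost surely.
\end{proof}

\begin{example}[The truncation is needed]\label{trunc}
Let $X=\xi\operatorname{diag}(e^{-n})$, where $\xi$ has a density and $\Pbb\{|\xi|\le t\}=1/\log\log(1/t)$ for small $t$. The response is complete and deterministic by \cite[Theorem~B]{Z}. Here $n_k=2^{k-1}$ and $b_k=ce^{-n_k}$, so $\mu(\D_k(M))\ge\Pbb\{|\xi|\le b_k/M\}\asymp1/k$. The whole space is not summable.
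\end{example}

\section{A dichotomy for all Gaussian operators}
Let $X$ be a centered Gaussian element of $\K$, with law $\gamma$. Since $X-X'$ is distributed as $\sqrt2X$, the number $m_n/\sqrt2$ is a median of $s_n(X)$.

\begin{maintheorem}[Gaussian series test]\label{thmB}
Suppose $X$ is not almost surely of finite rank. Its response is complete and deterministic if and only if $X\in\I(m)$ almost surely and
\begin{equation}\label{gseries}
 \sum_k\Pbb\bigl\{s_{\lfloor n_{k+1}/M\rfloor+1}(X)\le b_k/M\bigr\}<\infty\quad\text{for some }M.
\end{equation}
In that case $\I(X+B)=\I(m)+\I(B)$ almost surely for each compact $B$. Otherwise, for a residual set of $B$, the ideals $\I(X+B)$ and $\I(X'+B)$ are almost surely incomparable.
\end{maintheorem}

Let $\mathcal U$ be the Cameron--Martin unit ball and $\Phi$ the normal distribution function. We use three standard facts \cite{Bog}. Borel affine subspaces have measure zero or one. For closed $D$, isoperimetry gives $\gamma(D+\lambda\mathcal U)\ge\Phi(\Phi^{-1}(\gamma(D))+\lambda)$. For symmetric $D$ and $h\in\lambda\mathcal U$, one has $\gamma(h+D)\ge e^{-\lambda^2/2}\gamma(D)$. Note also that $\Phi^{-1}(p)\ge-\sqrt{2\log(1/p)}$.

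\subsection{Removing the shift and the truncation}
The sets $\N(\nu,t)$ are not convex, so Anderson's inequality does not apply. Symmetrization costs a power, which the next lemma recovers. In the first two lemmas $m$ is positive. Put
\[
 c(\nu,t)=\sup_B\gamma(B+\N(\nu,t)),\qquad c_k(M)=c(n_{k+1}/M,b_k/M).
\]

\begin{lemma}[The exponent is irrelevant]\label{power}
If $\sum_k\gamma(\D_k(M))^s<\infty$ for some $M$ and $s>0$, then $\sum_kc_k(M')<\infty$ for some $M'$.
\end{lemma}
\begin{proof}
Suppose $\gamma(\N(\nu_0,t_0))\ge1/2$, and let $0<\varepsilon<1$. For independent copies $X_1,X_2$, the operators
\[
 Y=\sqrt{1-\varepsilon^2}X_1+\varepsilon X_2,\qquad Y'=-\varepsilon X_1+\sqrt{1-\varepsilon^2}X_2
\]
are again independent copies. If $Y\in B+\N(\nu,t)$ and $Y'\in\N(\nu_0,t_0)$, then
\[
 X_1\in\sqrt{1-\varepsilon^2}B+\N(\nu+\nu_0,t+\varepsilon t_0),\qquad
 X_2\in\frac{B-\sqrt{1-\varepsilon^2}X_1}{\varepsilon}+\N(\nu,t/\varepsilon).
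\]
Conditioning on $X_1$ gives
\begin{equation}\label{rotation}
 c(\nu,t)\le2\,c(\nu+\nu_0,t+\varepsilon t_0)\,c(\nu,t/\varepsilon).
\end{equation}
For $k\ge2$ put $\nu_0=n_{k+1}/(2M)$, and define $l$ by $n_l\le\lfloor\nu_0\rfloor+1<n_{l+1}$. Then $l\le k$ and $2^{k-l}<2M$, and we may take $t_0=b_l$. With $\nu=n_{k+1}/(2M^2)$, $t=b_k/(2M^2)$ and $\varepsilon=b_k/(2Mb_l)$, inequality \eqref{rotation} yields
\[
 c_k(2M^2)\le2c_k(M)c_l(M)\le c_k(M)^2+c_l(M)^2.
\]
Each $l$ arises from boundedly many $k$. Thus $(c_k(M))_k\in\ell^{2p}$ implies $(c_k(2M^2))_k\in\ell^p$. Finally,
$c_k(2M)^2\le\Pbb\{X-X'\in\D_k(M)\}\le\gamma(\D_k(M))$, so finitely many iterations prove the lemma.
\end{proof}

\begin{lemma}[Typical translates]\label{typical}
If $\gamma(F)>0$, there is $c_F>0$ such that, for all $k,M$,
\[
 \sup_B\gamma\bigl(F\cap(B+\D_k(M))\bigr)\ge c_F\,\gamma(\D_k(2M))^3.
\]
\end{lemma}
\begin{proof}
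Put $D=\D_k(2M)$ and assume $p=\gamma(D)>0$. Let $\Phi(\lambda_0)=1-\gamma(F)/2$ and $\lambda=\sqrt{2\log(1/p)}+\lambda_0$. The set $F'=F\cap(D+\lambda\mathcal U)$ has measure at least $\gamma(F)/2$. Write $x\in F'$ as $y+h$ with $y\in D$ and $h\in\lambda\mathcal U$. Then $x+\D_k(M)\supseteq h+D$, which has measure at least $e^{-\lambda^2/2}p\ge e^{-\lambda_0^2}p^3$. By symmetry and Fubini,
\[
 \int\gamma\bigl(F'\cap(z+\D_k(M))\bigr)\,\gamma(dz)=\int_{F'}\gamma(x+\D_k(M))\,\gamma(dx)\ge\tfrac12\gamma(F)e^{-\lambda_0^2}p^3.\qedhere
\]
\end{proof}

\begin{lemma}[Dimension-free tails]\label{tails}
There is an absolute $C_0$ such that, for $\lambda,t>0$ and compact $B$,
\[
 \Pbb\{s_{3n}(X)>(1+2\lambda)m_n\}\le e^{-\lambda^2/2},\qquad
 m_{6n}\,\Pbb\{s_n(X+B)\le t\}^2\le C_0t.
\]
\end{lemma}
\begin{proof}
Suppose $\gamma(-B+\N(n-1,t))\ge p>0$. For a Cameron--Martin unit vector $h$, write $X=gh+X^\perp$, with $g$ standard normal and independent of $X^\perp$. On some line parallel to $h$, the set has Gaussian measure at least $p$. It therefore contains two points whose parameters differ by at least $2p$. Subtracting them gives $\mathcal U\subseteq\N(2n-2,t/p)$. By isoperimetry,
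\[
 \Pbb\{X+B\in\N(3n-3,\,t+\lambda t/p)\}\ge\Phi(\Phi^{-1}(p)+\lambda).
\]
The choice $B=0$, $t=m_n$, $p=1/2$ proves the first bound. For the second take $\lambda=\sqrt{2\log(1/p)}+1$. Since $\Phi(1)^2>1/2$, subtracting two copies gives $m_{6n}\le2t(1+\lambda/p)\le C_0t/p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose $X\in\I(m)$ almost surely. If \eqref{gseries} holds, Lemma~\ref{power} makes the whole space summable. If some set of positive measure is summable, Lemmas~\ref{typical} and~\ref{power} give \eqref{gseries}. Theorem~\ref{thmA} now proves the equivalence, and (F1) with $C=0$ gives the formula.

For the alternative, let $S_B$ be the set of $y$ such that $X+B\in\I(y+B)$ almost surely. By the zero-one law,
\[
 \Pbb\{\I(X+B)\subseteq\I(X'+B)\}=\gamma(S_B).
\]
We must show that this vanishes for a residual set of $B$.

First let $X\in\I(m)$ almost surely, and suppose \eqref{gseries} fails. Then $\gamma(\Sigma)=0$ in Proposition~\ref{decomp}. Every $y\in S_B$ satisfies $\I(m)\subseteq\I(y+B)$ by (F2), so that proposition gives the claim.

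Now suppose $\Pbb\{X\in\I(m)\}<1$. If $\gamma(S_0)>0$, Fubini supplies $y_0\in S_0$ with $\Pbb\{y_0\in\I(X)\}>0$. For some $M$, the inequalities $s_{Mn}(y_0)\le Ms_n(X)$, $n\ge1$, then hold together with probability $\delta>0$. Choose $\lambda$ with $e^{-\lambda^2/2}<\delta$. Lemma~\ref{tails} gives $s_{3Mn}(y_0)\le M(1+2\lambda)m_n$ for every $n$. Since $X\in\I(y_0)$ almost surely, $y_0$ has infinite rank. Hence $X\in\I(y_0)\subseteq\I(m)$ almost surely, a contradiction.

Thus $\gamma(S_0)=0$. By the zero-one law $X$ has infinite rank almost surely, so $X\notin\I(X')+\F$ almost surely. Lemma~\ref{baire} applies as in the proof of Theorem~\ref{thmA}.
\end{proof}

\subsection{The spectral condition in infinite dimension}
\begin{corollary}
If $m$ is positive and $\sum_nm_{Mn}/(nm_n)<\infty$ for some $M$, the Gaussian operator $X$ has a complete deterministic response.
\end{corollary}
\begin{proof}
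By \cite[Lemma~3.2]{Z}, there is $h$ such that the ratios $\delta_j=m_{2^{j+h}}/m_{2^j}$ satisfy $\sum_j\sqrt{\delta_j}<\infty$. Lemma~\ref{tails} gives
\[
 \Pbb\{s_{3\cdot2^{j+h}}(X)>3m_{2^j}\}\le e^{-1/(2\delta_j^2)},\qquad
 \Pbb\{s_{2^j}(X+B)\le m_{2^{j+3+h}}\}\le\sqrt{C_0\delta_{j+3}}.
\]
Borel--Cantelli yields $X\in\I(m)\subseteq\I(X+B)$ almost surely.
\end{proof}

\begin{example}[A threshold inside one ideal]
Let $d_j\le2^j$ be nondecreasing powers of two. Cut the $j$th block $[2^j,2^{j+1})$ into $d_j$ equal intervals, and attach an independent standard Gaussian to each interval. Let $X$ be diagonal, with $X_{nn}$ equal to $1/n$ times the variable attached to $n$. Then $m_n\asymp1/n$, and the response is complete and deterministic exactly when $\liminf d_j/\log j>0$.

Indeed, for small $\varepsilon$ there are $c,h>0$ such that
\[
 c^{\,d_{j+h}}\le\Pbb\{s_{2^j}(X)\le\varepsilon2^{-j}\}\le(16\varepsilon)^{d_{j+1}/2}\qquad(j\ge1).
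\]
For the upper bound, half the variables in block $j+1$ must have modulus at most $4\varepsilon$. For the lower bound, make all variables in blocks $j-1,\ldots,j+h$ smaller than $\varepsilon/2$. Since $\E\sum_{i\ge n}X_{ii}^2\le2/n$, for large $h$ there is probability at least $1/2$ that at most $2^{j-1}$ later entries exceed $\varepsilon2^{-j}$. This second-moment estimate and the upper bound also give $m_n\asymp1/n$.

Thus \eqref{gseries} means that $\sum_je^{-Ld_j}<\infty$ for some $L$. By monotonicity this is the stated condition. Under it, Chernoff's bound shows that the mean squares of the variables in the blocks stay bounded almost surely. Then $\sum_{i\ge n}X_{ii}^2=O(1/n)$, so $X\in\I(m)$.
\end{example}

\section{Exterior evaluation without curvature}\label{ext}
\subsection{The model}
Let $Q\ge0$ be trace class of rank at least two, and let $K\in\mathcal S_2(\ell^2)$ be nonzero and skew-adjoint. Put $q=s(Q)$, $a=\sqrt q$, $\kappa=s(K)$, and $F_u(n)=\sum_{j\ge n}u_j^2$. Write $R_n=F_a(n)$ and $T_n=F_\kappa(n)$. The profile $e\ge0$ is defined by $F_e(n)=T_n\sum_{n\le i<j}q_iq_j$.

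Let $Z=(Z_{ik})$ be a centered array with covariance $\Gamma$ and rows $Z_i$. Write $Z_i(f)=\sum_kZ_{ik}f_k$, and let $\G_i$ be generated by the rows other than $Z_i$. Our hypotheses involve constants $\rho<\infty$ and $\theta\in(0,1]$:
\begin{itemize}
\item[(P)] Every finite marginal satisfies $\Var f\le\rho\,\E|\nabla f|^2$ for smooth $f$.
\item[(A)] For every $i$, every finitely supported unit vector $f$ and every real $z$,
\[
 \Pbb\{|Z_i(f)-z|\ge\theta\mid\G_i\}\ge\theta\quad\text{almost surely}.
\]
\end{itemize}

The arrays of \cite{Z} satisfy (P) with $\rho=1/\alpha$, by the Brascamp--Lieb inequality \cite{BL}. They satisfy (A) with $\theta=1/(1+\sqrt\beta)$. Indeed, the upper Hessian bound makes every conditional density on a line at most $\sqrt{\beta/(2\pi)}$, and martingale convergence passes to $\G_i$.

There are many further examples. A log-concave law satisfies (P) with $\rho$ an absolute multiple of the norm of its covariance \cite[Theorem~1.1]{BKL}. Since a log-concave density of variance one is at most one, independent isotropic log-concave rows satisfy both hypotheses. So do independent entries with any common nondegenerate centered Poincar\'e law, by tensorization and the Paley--Zygmund inequality.

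For finitely supported $d$ and skew $L$, put $D_d=\operatorname{diag}d$ and
\[
 A_d(L)=D_dZLZ^*D_d,\qquad W_d(L)=A_d(L)-\E A_d(L).
\]
Condition (P) gives $\Gamma\le\rho I$, and then
\[
 \E\|D_dZL\|_2^2\le\rho\|d\|_2^2\|L\|_2^2,\qquad \E\,W_d(L)_{ij}^2\le2\rho^2d_i^2d_j^2\|L\|_2^2.
\]
So $D_dZL$ and $W_d(L)$ extend continuously, in $L^2(\mathcal S_2)$, to $d\in\ell^2$ and skew $L\in\mathcal S_2$. For finite-rank $L$, the evaluation $A_d(L)$ is a finite sum of tensor products of vectors $D_dZf$, and has rank at most $\rank L$. We write $W=W_a(K)$.

The following deterministic facts are from \cite[Sections 4.2, 5.1 and 5.2]{Z}. For nonincreasing $u,v\ge0$ in $\ell^2$, define $u\odot v\ge0$ by $F_{u\odot v}=F_uF_v$. This product is nonincreasing, commutative and associative, and $\I(u\odot v)$ depends only on $\I(u)$ and $\I(v)$. With $r=a\odot\kappa\odot a$,
\begin{equation}\label{profile}
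\begin{gathered}
 (u\odot v)_n^2\le2\max\{u_n^2F_v(n),\,v_n^2F_u(n)\},\\
 \I(r)=\I(e),\qquad r_n\ge\max\{\sqrt{q_nR_nT_n},\,\kappa_nR_n\}.
\end{gathered}
\end{equation}
Write $K=\sum_lK_l$ in rank-two spectral blocks of decreasing norm. Put $K_{<n}=\sum_{l<n}K_l$, and let $P_n$ project onto the coordinates $i\ge2n-1$. The compensator $\mathfrak C_\Gamma=\sum_lP_{l+1}\E A_a(K_l)P_{l+1}$ converges in $\mathcal S_2$, and
\begin{equation}\label{comp}
 \|P_n(\mathfrak C_\Gamma-\E A_a(K_{<n}))P_n\|\le\sqrt2\,\|\Gamma\|\,r_n.
\end{equation}
This is \cite[Lemma~5.3]{Z}, which is proved there for every bounded self-adjoint form $\Gamma$.

\begin{maintheorem}[Exterior response under a spectral gap]\label{thmC}
Under \textup{(P)}, $W+\mathfrak C_\Gamma\in\I(e)$ almost surely. If \textup{(A)} also holds and $Q,K$ have infinite rank, then for every fixed compact $B$,
\[
 \I(W+B)=\I(e)+\I(B-\mathfrak C_\Gamma)\qquad\text{almost surely}.
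\]
If $Q$ or $K$ has finite rank, then under \textup{(P)} this formula holds exactly when the law of $W$ has no atoms.
\end{maintheorem}

\subsection{Norm bounds}
Below, $C$ denotes an absolute constant.

\begin{lemma}[An odd test function]\label{barrier}
Let a finite-dimensional random vector $\xi$ satisfy the Poincar\'e inequality with constant $\rho$. Let $T=T(\xi)$ be a symmetric matrix with polynomial entries, with the same law as $-T$. Suppose positive semidefinite matrices $A_1(\xi),A_2(\xi)$ satisfy
\begin{equation}\label{gradient}
 |\nabla\tr(MT)|^2\le\tr(A_1MA_2M)
\end{equation}
at every point, for every constant symmetric $M$. Then, for $\tau\ge1$,
\[
 \E\|T\|^2\le\frac{256\rho}{\tau}\,\E\Xi,\qquad \Xi=(\tr A_1+\tau\|A_1\|)(\tr A_2+\tau\|A_2\|).
\]
\end{lemma}
\begin{proof}
On $(-1,1)$ put $w(x)=(1-x^2)^{-1}$, $g(x)=xw(x)$ and $\varphi=g^2$. Fix $\delta>0$, and define $\Lambda>\|T\|$ by
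\[
 \tr\varphi(T/\Lambda)+\delta^2/\Lambda^2=\tau.
\]
The left side decreases from infinity to zero, with negative derivative. So $\Lambda$ is a smooth even function of $T$, of at most linear growth. The matrix $G=\Lambda g(T/\Lambda)$ is odd in $T$. Hence $\E G=0$, while $\|G\|_2^2=\tau\Lambda^2-\delta^2$. The Poincar\'e inequality, applied entrywise, gives
\begin{equation}\label{poincareG}
 \tau\,\E\|T\|^2\le\delta^2+\rho\,\E\sum_k\|\partial_kG\|_2^2.
\end{equation}

Fix a point and an eigenbasis of $T$ at that point. Let $x_i$ be the eigenvalues of $T/\Lambda$, and put $w_i=w(x_i)$. The divided-difference formula for the derivative of a matrix function gives
\[
 (\partial_kG)_{ij}=(1+x_ix_j)w_iw_j(\partial_kT)_{ij}-2x_i^3w_i^2\,\mathbf 1_{\{i=j\}}\,\partial_k\Lambda.
\]
By \eqref{gradient}, $|\nabla T_{ij}|^2\le\frac12[(A_1)_{ii}(A_2)_{jj}+(A_1)_{jj}(A_2)_{ii}]$. Also $w^2\le1+2\varphi$, so $\sum_iw_i^2(A_l)_{ii}\le\tr A_l+2\tau\|A_l\|$. The squares of the first terms therefore sum, over $i,j,k$, to at most $16\,\Xi$.

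The second terms vanish if $T=0$. Otherwise put $\bar w=\max_iw_i$ and $V=\sum_ix_i^2w_i^3$, so that $\bar w^2\le3\tau$. Since $\varphi'=2x(1+x^2)w^3$, implicit differentiation and \eqref{gradient} give
\[
 |\nabla\Lambda|^2\le\|A_1\|\|A_2\|\frac{\sum_i\varphi'(x_i)^2}{(\sum_ix_i\varphi'(x_i))^2}
 \le\|A_1\|\|A_2\|\frac{16\bar w^3V}{4V^2}.
\]
Moreover $\sum_i4x_i^6w_i^4\le4\bar wV$. The squares of the second terms thus sum to at most $16\bar w^4\|A_1\|\|A_2\|\le144\,\Xi$. Hence $\sum_k\|\partial_kG\|_2^2\le256\,\Xi$. Let $\delta\to0$ in \eqref{poincareG}.
\end{proof}

\begin{lemma}[Mean and variance]\label{moments}
Assume \textup{(P)}. Put $s=\|d\|_2$, $b=\|d\|_\infty$ and $\omega=s\|L\|+b\|L\|_2$. Then
\[
 \E\|W_d(L)\|^2\le C\rho^2s^2\omega^2,\qquad\Var\|W_d(L)\|\le C\rho^2b^2\omega^2.
\]
\end{lemma}
\begin{proof}
By continuity we may take $d,L$ finitely supported and nonzero. Write $D=D_d$ and $H=DZL$, and use primes for an independent copy. The pair $(Z,Z')$ satisfies (P). We apply Lemma~\ref{barrier} twice to $T=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, for which $\tr(MT)=2\langle M_{12},Y\rangle$.

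For $Y=H-H'$, the left side of \eqref{gradient} equals $8\|DM_{12}L^*\|_2^2$. Take $A_1=8D^2\oplus0$, $A_2=0\oplus L^*L$ and $\tau=s\|L\|_2/(b\|L\|)$. Then $\Xi/\tau=8\omega^2$, and Jensen's inequality gives $\E\|H\|^2\le C\rho\omega^2$.

Since $L$ is skew, every matrix $N$ satisfies
\begin{equation}\label{gradW}
 \nabla_Z\langle N,W_d(L)\rangle=D(N^*-N)H.
\end{equation}
For $Y=W_d(L)-W_d(L)'$, condition \eqref{gradient} therefore holds with $A_1=D^2\oplus D^2$ and $A_2=A\oplus A$, where $A=8(HH^*+H'H'^*)$. With $\tau=s^2/b^2$ we obtain
\[
 \E\|W_d(L)\|^2\le\E\|Y\|^2\le C\rho\bigl(b^2\E\|H\|_2^2+s^2\E\|H\|^2\bigr)\le C\rho^2s^2\omega^2.
\]
By \eqref{gradW}, the local Lipschitz constant of $\|W_d(L)\|$ is at most the continuous function $2b\|H\|$. Mollification and (P) give the variance bound.
\end{proof}

\subsection{Lower bounds from one scale}
\begin{lemma}[Vector anti-concentration]\label{vector}
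Assume \textup{(A)} and put $\eta=\theta^2/16$. Let $L$ map finitely many coordinates linearly into a Hilbert space, and let $y$ be a vector there. If $L,y$ are $\G_i$-measurable, then
\[
 \Pbb\{|LZ_i-y|\ge\eta\|L\|_2\mid\G_i\}\ge\eta.
\]
\end{lemma}
\begin{proof}
Almost every conditional law satisfies (A) for a countable dense set of pairs $(f,z)$. By Fatou's lemma it does so for all pairs. So we may take $L\ne0$ and $y$ deterministic. Let $g$ be an independent standard Gaussian vector in the span of $y$ and the range of $L$. The Paley--Zygmund inequality gives $\Pbb\{|L^*g|\ge\|L\|_2/2\}\ge3/16$. Hence
\[
 \Pbb\{|\langle g,LZ_i-y\rangle|\ge\theta\|L\|_2/2\}\ge3\theta/16.
\]
Given $Z_i$ with $|LZ_i-y|<\eta\|L\|_2$, the same event has probability at most $4\eta^2/\theta^2$, by Chebyshev's inequality. Finally $3\theta/16-4\eta^2/\theta^2\ge\eta$.
\end{proof}

\begin{lemma}[Dependent rows]\label{lower}
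Let $u\in\ell^2$ be positive and nonincreasing, and let $H$ be a random Hilbert--Schmidt operator of infinite rank. Let $Y$ be a random compact operator with rows $x_i$, and let $0<\eta\le1$. Suppose that for each $i$ there is a $\sigma$-field $\mathcal A_i$, for which $H$ and all $x_j$ with $j\ne i$ are measurable, such that
\begin{equation}\label{rowcond}
 \Pbb\{|\Pi x_i|\ge\eta u_i\|\Pi H\|_2\mid\mathcal A_i\}\ge\eta
\end{equation}
for every $\mathcal A_i$-measurable orthogonal projection $\Pi$. Then $\I(u\odot s(H))\subseteq\I(Y)$ almost surely.
\end{lemma}
\begin{proof}
\emph{Choice of a compression.}
Condition on $H$, put $h=s(H)$, and fix $n$. Let $t^2=\max\{u_n^2F_h(n),h_n^2F_u(n)\}$.

If the first term is the maximum, put $N=n$, $\Pi_0=I$ and $w_i=1$. Otherwise let $\Pi_0$ project onto the first $n$ left singular vectors of $H$. In this case choose $N\ge n$ with $\sum_{i=n}^Nu_i^2\ge F_u(n)/2$, and put $w_i=\min\{1,nu_i^2/(2F_u(n))\}$. In both cases, for $i\le N$,
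\begin{equation}\label{weights}
 u_i^2\|\Pi H\|_2^2\ge w_it^2\quad\text{whenever }\Pi\le\Pi_0\text{ and }\rank(\Pi_0-\Pi)\le n/2.
\end{equation}
Also $\sum_{i\le N}w_i\ge n/4$. To see this, use the first $n$ terms if $w_n=1$, and the terms $i\ge n$ otherwise.

\emph{A recursion for the lower tail.}
Put $y_i=\Pi_0x_i/t$ and $S=\sum_{i\le N}y_i\otimes y_i$, so that $\rank S\le n$. Let $\Psi=\tr[S(I+S)^{-1}]$, and define $S_i,\Psi_i$ by omitting $y_i$. Interlacing gives $\Psi_i\le\Psi\le\Psi_i+1$. By the Sherman--Morrison formula,
\[
 \Psi=\sum_{i\le N}\ell_i,\qquad\ell_i=\frac{\zeta_i}{1+\zeta_i},\qquad\zeta_i=\langle(I+S_i)^{-1}y_i,y_i\rangle.
\]
On $\{\Psi_i\le n/4\}\in\mathcal A_i$, at most $n/2$ eigenvalues of $S_i$ exceed one. Removing their eigenspaces from $\Pi_0$ gives a projection $\Pi$ with $\zeta_i\ge|\Pi y_i|^2/2$. By \eqref{rowcond} and \eqref{weights}, $\E[\ell_i\mid\mathcal A_i]\ge\eta^3w_i/3$ on this event. Put $\lambda=\eta^3n/12$. For $0\le z\le n/4$,
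\[
 (z+1)\Pbb\{\Psi\le z+1\}\ge\sum_i\E[\ell_i\mathbf 1_{\{\Psi\le z+1\}}]
 \ge\sum_i\E[\ell_i\mathbf 1_{\{\Psi_i\le z\}}]\ge\lambda\,\Pbb\{\Psi\le z\}.
\]
Iterating between $\lambda/4$ and $\lambda/2$ gives $\Pbb\{\Psi\le\lambda/4\}\le2^{-\lfloor\lambda/4\rfloor}$.

Let $\varepsilon=\eta^3/96$. If $\Psi>\lambda/4=2\varepsilon n$, more than $\varepsilon n$ eigenvalues of $S$ exceed $\varepsilon$, because $\rank S\le n$. Then $s_{\lfloor\varepsilon n\rfloor+1}(Y)\ge\sqrt\varepsilon\,t\ge\sqrt{\varepsilon/2}\,(u\odot h)_n$, by \eqref{profile}. Borel--Cantelli finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Upper membership.}
Apply Lemma~\ref{moments} to $W_n=W_d(L)$, with $d=P_na$ and $L=K-K_{<n}$. Here $s^2\le R_n$, $b^2=q_{2n-1}\le\min\{q_n,R_n/n\}$, $\|L\|\le\kappa_n$ and $\|L\|_2^2\le T_n$. By \eqref{profile}, $s\omega\le2r_n$ and $b\omega\le2r_n/\sqrt n$. Chebyshev's inequality gives $\Pbb\{\|W_n\|>C\rho r_n\}\le1/n$.

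Put $Y_0=W+\mathfrak C_\Gamma$. Then $\rank(Y_0-P_nY_0P_n)\le4n-4$, and
\[
 P_nY_0P_n=P_nA_a(K_{<n})P_n+W_n+P_n(\mathfrak C_\Gamma-\E A_a(K_{<n}))P_n.
\]
The first term has rank at most $2n-2$. With \eqref{comp} we get $\Pbb\{s_{6n}(Y_0)>C\rho r_n\}\le1/n$. Borel--Cantelli along $n=2^j$ gives $Y_0\in\I(r)=\I(e)$ almost surely. If $Q$ or $K$ has finite rank, this ideal is $\F$. The last assertion then follows from the finite-rank discussion in Section~2.

\emph{Lower inclusion.}
Let $U,V$ be the arrays of odd and even rows, and put $u_n=a_{2n-1}$, $v_n=a_{2n}$. Then $\I(u)=\I(v)=\I(a)$. We use Lemma~\ref{lower} twice, each time conditioning on all other rows of $Z$.

First take $Y=D_vVK$, with weights $v$ and $H=K^*$. Next take for $Y$ the odd--even block of $W+B$, with weights $u$ and $H=D_vVK^*$. In the second case, row $i$ is the $L^2$ limit of vectors $u_iH_NU_i+c_{i,N}$. Here $c_{i,N}$ is deterministic, and $H_N$ is a coordinate truncation of $H$ that depends only on $V$ and converges to $H$ in $L^2(\mathcal S_2)$. Lemma~\ref{vector} gives \eqref{rowcond} for the truncations. Along an almost surely convergent subsequence, the reverse Fatou lemma gives it in the limit. The first case is identical, with deterministic $H_N$.

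The first application gives $\I(v\odot\kappa)\subseteq\I(D_vVK^*)$, so this operator has infinite rank. The second then gives
\[
 \I(e)=\I(u\odot v\odot\kappa)\subseteq\I\bigl(u\odot s(D_vVK^*)\bigr)\subseteq\I(W+B)
\]
almost surely. The first inclusion uses that $\odot$ is monotone for ideal inclusion \cite[Section~4.2]{Z}. Now apply (F1).
\end{proof}

\subsection{Arbitrary independent rows}
For independent rows, the hypotheses above serve only to compute the ideal and the coset.

\begin{maintheorem}[Determinacy without distributional hypotheses]\label{thmD}
Let $\xi_1,\xi_2,\ldots$ be independent random elements of standard Borel spaces. Let $X$ be a random compact operator on $\ell^2$ whose entry $X_{ij}$ is a Borel function of $(\xi_i,\xi_j)$. Unless $X-X'$ has finite rank almost surely, the response of $X$ is complete and deterministic, with least ideal $\I(m)$.
\end{maintheorem}
\begin{proof}
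Fix $B$, put $Y=X+B$, and let $Y_N$ be its upper-left $N\times N$ corner. Let $\mathcal A$ be the set of $(y_1,\ldots,y_N)$ for which $Y_N(y)\in\N(n,t)$. Call $x$ good if some finitely supported probability $\pi$ on $\mathcal A$ satisfies $\sum_i\pi\{y_i\ne x_i\}^2\le n$. Talagrand's convex distance inequality \cite[Theorem~4.1.1]{Tal} gives
\[
 \Pbb(\mathcal A)\,\Pbb\{(\xi_1,\ldots,\xi_N)\text{ is not good}\}\le e^{-n/4}.
\]

For good $x$, sample $y^1,y^2,y^3$ independently from $\pi$. The expected number of indices at which two or more samples differ from $x$ is at most $3n$. Fix samples with at most $3n$ such indices. Deleting these rows and columns costs rank at most $6n$. Split the other indices into $I_1,I_2,I_3$, so that on $I_l$ only $y^l$ can differ from $x$. The block $I_l\times I_{l'}$ of $Y_N(x)$ is also a block of $Y_N(y^{l''})$ for any $l''\notin\{l,l'\}$. So $Y_N(x)\in\N(15n,9t)$ by \eqref{add}. Letting $N\to\infty$ yields
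\[
 \Pbb\{s_{n+1}(Y)\le t\}\,\Pbb\{s_{15n+1}(Y)>9t\}\le e^{-n/4}.
\]
Take for $t$ an $e^{-n/8}$-quantile of $s_{n+1}(Y)$. For an independent copy $Y'$, it follows that $\Pbb\{s_{15n+1}(Y)>9s_{n+1}(Y')\}\le2e^{-n/8}$. By Borel--Cantelli and symmetry, $\I(Y)+\F=\I(Y')+\F$ almost surely. Apply (F3) and Theorem~\ref{thmA}.
\end{proof}

\section{Why conditional anti-concentration is needed}
For dependent rows, a lower bound on the covariance cannot replace (A), even under log-concavity.

\begin{proposition}
For every trace-class $Q\ge0$ of infinite rank, there are a skew $K\in\mathcal S_2$ of infinite rank and a centered array with log-concave finite marginals and $\Gamma=I$ such that $\I(W)\subsetneq\I(e)$ almost surely.
\end{proposition}
\begin{proof}
We choose increasing integers $p_l\le N_l$. Regard $\bigoplus_l\mathbb C^{N_l}$ as a real noise space. On its $l$th summand let $K$ be multiplication by $\mathrm i\sigma_l$, where $\sigma_l=4^{-l}N_l^{-1/2}$.

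Let $U_l$ be the $p_l\times N_l$ corner of a Haar unitary of order $p_l+N_l$. It is uniformly distributed on the operator-norm unit ball \cite{Col}. In summand $l$, let the first $p_l$ rows of $Z$ be those of $\sqrt{2(p_l+N_l)}\,U_l$. Take the $U_l$ independent, and let all other real coordinates be independent standard Gaussians. This array is log-concave with $\Gamma=I$. Hence it satisfies (P), all raw means vanish, and $W\in\I(e)$ by Theorem~\ref{thmC}.

Write $W=\sum_lW^{(l)}$ according to the summands, so that $\rank W^{(l)}\le2N_l$. Up to sign, the upper-left $p_l\times p_l$ block of $W^{(l)}$ is
\[
 2(p_l+N_l)\sigma_lD_a\operatorname{Im}(I-U_lU_l^*)D_a,
\]
with the imaginary part taken entrywise. We have $I-U_lU_l^*\ge0$ and $\E\tr(I-U_lU_l^*)=p_l^2/(p_l+N_l)$. Every other entry $(i,j)$ has second moment at most $2N_l\sigma_l^2q_iq_j\le q_iq_j$. Therefore
\[
 \E\|W^{(l)}\|\le2q_1\sigma_lp_l^2+\sqrt{2R_1R_{p_l+1}}.
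\]
Put $\nu_l=1+2\sum_{j<l}N_j$. Choose first $p_l$ and then $N_l\ge l\nu_l$ so large that the right side is at most $8^{-l}q_{l\nu_l}$. Then
\[
 \E\,s_{\nu_l}(W)\le\sum_{j\ge l}\E\|W^{(j)}\|\le2\cdot8^{-l}q_{l\nu_l}.
\]
On the other hand $T_{l\nu_l}\ge N_l\sigma_l^2=16^{-l}$, so $r_{l\nu_l}\ge4^{-l}q_{l\nu_l}$ by \eqref{profile}. The ratios $s_{\nu_l}(W)/r_{l\nu_l}$ thus have summable expectations and tend to zero almost surely. By \eqref{dilation}, $\I(r)\not\subseteq\I(W)$.
\end{proof}

\end{document}
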